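\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Br}{\operatorname{Br}}

\title[Deformation types of Del Pezzo fibrations]{On deformation types of
nonsingular threefolds fibered in Del Pezzo surfaces of degree at most $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find all irreducible and all connected components of the moduli of
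nonsingular Del Pezzo fibrations of degree $d\leqslant 3$ over $\PP^1$ with
Picard number $2$. Fibrations with the same degree and the same $K^3$ are
diffeomorphic. For $d=3$ they form one deformation class, except for
$K^3=-10$. For $d=1$ they form one or two classes. For $d=2$ the number of
classes grows linearly with $K^3$.
\end{abstract}

\maketitle

\section{Introduction}

Nonsingular Del Pezzo fibrations of degree $d\leqslant 3$ over $\PP^1$ are
hypersurfaces in weighted scrolls. The scrolls that occur were described
in~\cite{Grinenko} for $d=1,2$ and in~\cite{BCZ},~\cite{Cheltsov} for $d=3$.
These descriptions distribute the fibrations with given numerical invariants
among many families. They do not tell which families are limits of others,
or which fibrations can be deformed to each other. As far as we know, this
problem has remained open.

For $d=4$ the following result is available.

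\begin{theorem*}[Hassett, Kresch and Tschinkel, see~\cite{HKT}]
Apart from a few small values of $K_{X/\PP^1}^3$, the Del Pezzo fibrations $X$
of degree $4$ over $\PP^1$ that have a given $K_{X/\PP^1}^3$ and satisfy the
generality assumptions of~\cite{HKT} form an irreducible family.
\end{theorem*}

We solve the problem for $d\leqslant 3$, with no generality assumptions.
The definitions are given in section~\ref{setup}.

\begin{theorem}\label{main}
Let $1\leqslant d\leqslant 3$. Del Pezzo fibrations $X$ of degree $d$ with
$K_X^3=2h-6d$ exist if and only if $h$ is an integer and $h\geqslant d$.
For given $d$ and $h$ they are all diffeomorphic, and the number of their
deformation classes is as follows.
\begin{itemize}
\item If $d=1$, it is $2$ when $4$ divides $h$, and $1$ otherwise.
\item If $d=2$, it is $2$ when $h=3$, and otherwise it is
$$1+\#\{m\in\ZZ\mid 0<7m<h,\ m\equiv -h \bmod 4\}.$$
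\item If $d=3$, it is $2$ when $h=4$, and $1$ otherwise.
\end{itemize}
\end{theorem}

We deduce this from a list of the irreducible components of the moduli stack
(Theorem~\ref{components}) and a description of the way they are connected
(Theorem~\ref{connected}). One consequence is an analog of the above theorem
of~\cite{HKT} for cubic surfaces (Corollary~\ref{squarefree}). Another is that
a $6$-manifold with $b_2=2$ can carry arbitrarily many inequivalent structures
of a rationally connected threefold (Corollary~\ref{many}). For surfaces of
general type, unboundedness of the number of deformation classes on a smooth
manifold is due to Manetti~\cite{Manetti}.

Two of the phenomena below have precedents in the theory of surfaces. The
second class for $d=1$ resembles the Horikawa surfaces with disconnected branch
curve~\cite{Horikawa}. For $d=2$ the branch surface of $X$ is fibered in plane
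quartics, and deformations of such surfaces, including obstructed ones, were
studied in~\cite{Miranda} and~\cite{AK}. We do not use these results.

\section{Notation and statements of the main results}\label{setup}

We work over $\CC$.

\begin{definition}
A \emph{Del Pezzo fibration of degree $d$} is a nonsingular projective
threefold $X$ with $\rho(X)=2$, together with a morphism
$\varphi\colon X\to\PP^1$ whose general fiber is a Del Pezzo surface of
degree~$d$. Its \emph{height} is $h=-\deg E$, where
$E=\varphi_*\omega_{X/\PP^1}^{-1}$.
\end{definition}

From now on $d\leqslant 3$, and $L$ is the class of a fiber. All fibers of
$\varphi$ are reduced and irreducible~\cite{Mori}, and their anticanonical
rings have the same form as for nonsingular Del Pezzo surfaces
(see~\cite{Fujita},~\cite{Reid}). Thus $E$ has rank $r=d+1$, and $X$ is given
in a bundle of weighted projective spaces by the following equation, where
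$F$ and $R$ are forms in $x_1,\ldots,x_r$ of degrees $k$ and $4$.
$$
\begin{array}{c|c|c|c}
d&k&\text{equation}&V(E)\\ \hline
1&6&y^2=z^3+Rz+F&
\Sym^6E\otimes(\det E)^{-6}\ \oplus\ \Sym^4E\otimes(\det E)^{-4}\\
2&4&w^2=F&\Sym^4E\otimes(\det E)^{-2}\\
3&3&F=0&\Sym^3E\otimes(\det E)^{-1}
\end{array}
$$
We write $\Phi$ for $F$, or for the pair $(F,R)$ if $d=1$. It is a section of
the bundle $V=V(E)$. The Riemann--Roch theorem gives $K_X^3=2h-6d$. By
adjunction, the topological Euler characteristic of $X$ is
\begin{equation}\label{euler}
22-60h,\qquad 20-18h,\qquad 18-8h
\end{equation}
for $d=1,2,3$ respectively.

The construction commutes with base change. So the stack $\MM=\MM_{d,h}$ of
Del Pezzo fibrations of degree $d$ and height $h$ over a fixed $\PP^1$ is an
open substack of the stack of pairs $(E,\Phi)$. A \emph{deformation class} is
a connected component of $\MM$; see also Lemma~\ref{projective}. We put
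$$N=\chi(V)-\chi(\End E).$$
This number equals $31h+8$, $10h+6$ and $5h+4$ for $d=1$, $2$ and $3$.

Write $E=\bigoplus\OO(e_i-h/d)$, where
$$e_1\geqslant\ldots\geqslant e_r,\qquad e_i\in h/d+\ZZ,\qquad
e_1+\ldots+e_r=h/d.$$
We call $e=(e_1,\ldots,e_r)$ the \emph{type} of $X$, and we put $\alpha=-e_r$.
The coefficient of a monomial $x_1^{i_1}\cdots x_r^{i_r}$ in $F$ or $R$ is a
binary form of degree $i_1e_1+\ldots+i_re_r$. We call this integer the
\emph{weight} of the monomial. Monomials of negative weight do not occur
in~$\Phi$.

The fibrations of type $e$ form a locally closed substack $\MM_e$, which is
irreducible or empty. Under specialization $e_1$ and $\alpha$ can only increase.
There is exactly one \emph{balanced} type, that is, one with
$e_1-e_r\leqslant 1$. Its stratum is open, and we denote the closure of this
stratum by $\mathcal P$. We denote by $\mathcal S_m$ the closure of $\MM_e$
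for the following types:
$$
\begin{array}{lll}
d=1:& e=(5\alpha,-\alpha),&\alpha=h/4,\ m=0;\\
d=2:& e=(3\alpha,\beta,-\alpha),&\alpha=(h-m)/4,\ \beta=m/2;\\
d=3:& e=(2\alpha,\beta,\gamma,-\alpha),&\alpha=(h-m)/3,\
\beta+\gamma=m/3,\ \beta-\gamma\in\{0,1\}.
\end{array}
$$

\begin{theorem}\label{components}
The stack $\MM$ is nonempty if and only if $h\geqslant d$. In this case its
irreducible components are $\mathcal P$, of dimension $N$, and the
$\mathcal S_m$, of dimension $N+\delta$, for the integers $m$ in the following
list.
\begin{enumerate}
\item\label{c1} $d=1$, $4\mid h$, $m=0$; here $\delta=h-1$.
\item $d=2$, $4\mid h+m$, and one of the following holds:
\begin{enumerate}
\item\label{c2a} $1\leqslant m<h/7$; here $\delta=(h-7m)/2-1$.
\item\label{c2b} $h=7m$; here $\delta=0$.
\item\label{c2c} $h=3$, $m=1$; here $\delta=0$.
\end{enumerate}
\item $d=3$, $3\mid h+m$, and one of the following holds:
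\begin{enumerate}
\item\label{c3a} $2\leqslant m<h/5$; here $\delta=(h-5m)/3-1$.
\item\label{c3b} $h=4$, $m=2$; here $\delta=0$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{theorem}\label{connected}
In cases~\ref{c1}, \ref{c2a}, \ref{c2c} and~\ref{c3b} the component
$\mathcal S_m$ is a connected component of $\MM$. In cases~\ref{c2b}
and~\ref{c3a} it lies in the same connected component as $\mathcal P$.
In case~\ref{c2a} the stack $\MM$ is nonreduced at every point
of~$\mathcal S_m$.
\end{theorem}

These theorems are proved in sections~\ref{proof1} and~\ref{proof2}. The
topological part of Theorem~\ref{main} is proved in section~\ref{applications}.

\section{Preliminaries}

We start with local charts of $\MM$. Fix a type $e$ and an affine coordinate
$t$ on $\PP^1$. Identify $H^1(\OO(n))$ with the span of the powers $t^j$,
$n<j<0$. The degree of a Laurent polynomial or of a rational function in $t$
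will mean the order of its pole at infinity. Put
$$T=H^1(\End E)=\bigoplus_{i<j}H^1(\OO(e_j-e_i)).$$
For $\tau=(\tau_{ij})\in T$ let $E_\tau$ be the bundle obtained by regluing $E$
over $\PP^1\setminus\{0,\infty\}$ with the substitution
\begin{equation}\label{glue}
x_i\mapsto x_i+\sum_{j>i}\tau_{ij}x_j.
\end{equation}
A section of $V(E_\tau)$ is thus an equation $\Phi$ with coefficients in
$\CC[t]$ such that, after the substitution~\eqref{glue}, the degree of each
coefficient is at most the weight of its monomial. Let $Z$ be the scheme of
such pairs $(\tau,\Phi)$. For $\Phi\in H^0(V)$ define
$$\mu_\Phi\colon T\to H^1(V),\qquad
\tau\mapsto\sum_{i<j}\tau_{ij}\,x_j\frac{\partial\Phi}{\partial x_i}.$$
Finally, put $\delta(e)=h^1(V)-h^1(\End E)$.

\begin{lemma}\label{chart}
Let $(E,\Phi)$ be a point of $\MM_e$. The following holds near the point
$(0,\Phi)$ of $Z$.
\begin{itemize}
\item[(i)] The morphism $Z\to\MM$ is smooth, and the preimage of $\MM_e$ is the
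set $\{\tau=0\}$.
\item[(ii)] The scheme $Z$ can be given in $T\times H^0(V)$ by $h^1(V)$ equations
that vanish on $\{\tau=0\}$ and have linear part $\mu_\Phi$ at $(0,\Phi)$.
In particular, if $\mu_\Phi$ is injective, then $Z=\{\tau=0\}$ as a scheme.
\end{itemize}
Moreover, $\dim\MM_e=N+\delta(e)$, and every irreducible component of $\MM$
has dimension at least $N$.
\end{lemma}

\begin{proof}
The Kodaira--Spencer map of the family $E_\tau$ at $0$ is bijective. Hence,
near $0$, the space $T$ is smooth over the stack of bundles, of relative
dimension $h^0(\End E)$. The locus of bundles isomorphic to $E$ has codimension
$h^1(\End E)=\dim T$ in that stack. This gives~(i).

Near $0$ the cohomology of $V(E_\tau)$ is computed by a matrix
$B(\tau)\colon H^0(V)\to H^1(V)$ with $B(0)=0$. Its derivative at $0$ is the cup
product with the Kodaira--Spencer class. The equations of $Z$ are
$B(\tau)\Phi=0$, which gives~(ii).

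Thus every component of $Z$ through our point has dimension at least
$h^1(\End E)+\chi(V)$, while $\{\tau=0\}$ has dimension $h^0(V)$. Subtracting
$h^0(\End E)$ we get the last assertions.
\end{proof}

Next we find the nonempty strata. Consider the following conditions on a type.
\begin{itemize}
\item[(A)] $e_r\geqslant 0$ and $e_1>0$.
\item[(B)] $e_r<0\leqslant e_{r-1}$ and $e_2\geqslant(k-1)\alpha$.
\item[(C)] $e_r<0\leqslant e_{r-1}$ and $e_1=(k-1)\alpha>e_2$; moreover,
$e_2>0$ if $d\geqslant 2$.
\end{itemize}
Condition (B) can hold only for $d\geqslant 2$. The next lemma is essentially
known, see~\cite{Grinenko}, \cite{BCZ} and~\cite{Cheltsov}. We prove it by
computing the gradient along the base locus, as is done in the last two papers
and, for $d=4$, in~\cite{Shramov}.

\begin{lemma}\label{smooth}
The type of a Del Pezzo fibration satisfies \textup{(A)}, \textup{(B)} or
\textup{(C)}. Conversely, under any of these conditions a general
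$\Phi\in H^0(V)$ defines a nonsingular threefold.
\end{lemma}

\begin{proof}
Suppose that $e_{r-1}<0$. If $d=1$, then $\Phi=0$, and if $d=2$, then $x_1$
divides $F$. In both cases $X$ is singular. If $d=3$, then the generic fiber
contains the line $x_1=x_2=0$, contrary to $\rho(X)=2$. So
$e_{r-1}\geqslant 0$. If all $e_i$ vanish, then $X$ is a product and
$\rho(X)>2$. Therefore $e_r\geqslant 0$ implies~(A).

Let $e_r<0$. Then $X$ contains the section $\sigma$ on which all fiber
coordinates except $x_r$ vanish. The only partial derivatives of the equation
that can be nonzero on $\sigma$ are the coefficients of $x_ix_r^{k-1}$ in $F$,
for $i<r$. Their degrees are $e_i-(k-1)\alpha$. They can be chosen without a
common zero if and only if $e_2\geqslant(k-1)\alpha$ or $e_1=(k-1)\alpha$.

If moreover $d\geqslant 2$ and $e_2=0$, then $F|_{x_1=0}$ has constant
coefficients and does not involve $x_r$. The section $x_1=0$ of the generic
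fiber then contains a line defined over $\CC(t)$, which is impossible.
Hence (B) or (C) holds.

Conversely, under (A), (B) or (C) the monomials $x_i^k$ with $i<r$ have
nonnegative weights, and so does $x_r^k$ under (A). By Bertini's theorem, a
general $X$ is nonsingular wherever one of these monomials is nonzero. At any
other singular point we would have $w=0$ if $d=2$, and $y=z=0$ if $d=1$. There
is no such point under (A). Under (B) or (C) such a point lies on $\sigma$,
where a general $X$ is nonsingular.
\end{proof}

\begin{lemma}\label{monodromy}
Let $e$ satisfy \textup{(A)}, \textup{(B)} or \textup{(C)}, and let $X$ be a
nonsingular threefold defined by some $\Phi\in H^0(V)$. Then $\rho(X)=2$.
If $d\leqslant 2$, or if $d=3$ and $2e_2+e_4\geqslant 0$, then $H^3(X,\ZZ)$ is
torsion free.
\end{lemma}

\begin{proof}
These threefolds form a connected family, and they are rationally connected,
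so that $\rho=b_2$. It suffices to treat one of them. The fibers of $X$ have
isolated singularities, since a curve of singular points of a fiber would meet
the zero set of the $t$-derivative of the equation. So the fibers are reduced
and irreducible.

Let $P$ be the Picard lattice of a nonsingular fiber, $K\in P$ its canonical
class, and $G_X$ the monodromy group. We have $\rho(X)=1+\operatorname{rk}P^{G_X}$.
The torsion subgroup of $H^3(X,\ZZ)$ is $\Br X$. It embeds in the Brauer group
of the generic fiber, which is $H^1(G_X,P)$ by Tsen's theorem and the
Hochschild--Serre spectral sequence.

Let $U$ be an affine space of equations of surfaces in which monomials of
negative weight do not occur, and only coefficients of positive weight vary.
Assume that a general member of $U$ is nonsingular, and let $G$ be the monodromy
group of this family. We claim that $G\subset G_X$ for some~$X$. Indeed, by
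Zariski's theorem a general affine line in $U$ has monodromy group $G$. A linear
parametrization of this line is an element $\Phi_0$ of $H^0(V)$. Choose finitely
many loops in the $t$-line whose monodromies generate $G$. These monodromies
persist for all $\Phi$ close to $\Phi_0$, and a general such $\Phi$ defines a
nonsingular threefold.

It is now enough to find $U$ with $P^G=\ZZ K$ and, for the second assertion,
with $H^1(G,P)=0$. Indeed, these two equalities say that $(P/nP)^G$ is generated
by $K$ for all $n$, and this property passes to $G_X$.

Each of the following surfaces has just one singular point, of the type
indicated. It lies at the origin of the chart $x_1=1$.
$$
\begin{array}{c|ll|ll}
d&\text{first surface}&&\text{second surface}\\ \hline
1&y^2=z^3+x_1x_2^5&E_8\\
2&w^2=x_1x_3^3+x_2^3x_3&E_7&w^2=x_1x_3^3+x_2^4&E_6\\
3&x_1x_4^2+x_2^2x_4+x_3^3=0&E_6&x_1x_4^2+x_2^3+x_3^3=0&D_4
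\end{array}
$$
Let $\Sigma$ be the set of monomials of $F$ and $R$ that are divisible by $x_1$,
with $x_1x_r^{k-1}$ excluded. All of them have positive weight. In each of the
five cases they span the Jacobian algebra of the singular point, so varying
their coefficients gives a versal deformation. Its monodromy group is the
corresponding Weyl group $W$, generated by reflections in vanishing cycles
$a_i$ that form a system of simple roots (see~\cite{AGV}).

For the types $E_6$, $E_7$, $E_8$ one has $H^1(W,P)=0$. Indeed, the value of a
cocycle on the reflection in $a_i$ is $n_ia_i$ for some $n_i\in\ZZ$. The $a_i$
span a lattice with squarefree discriminant, which is therefore primitive in the
unimodular lattice $P$. So there is $v\in P$ with $v\cdot a_i=n_i$ for all $i$,
and the cocycle is the coboundary of $v$.

Suppose that the first surface involves no monomial of negative weight. This is
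so if $d=1$, if (A) or (B) holds, or if $d=3$ and $2e_2+e_4\geqslant 0$. Let $U$
be obtained from this surface by varying the coefficients of $\Sigma$. Then
$G=W(E_{9-d})$, and we are done.

Otherwise $d\geqslant 2$ and (C) holds, so $x_2^k$ has positive weight. Let $U$
be obtained from the second surface by varying the coefficients of $\Sigma$ and
of $x_2^k$. The curve $x_1=0$ consists of $d$ lines. They span $P^W$ over
$\mathbb Q$, and $G$ permutes them transitively. Hence $P^G=\ZZ K$.

If $d=2$, the stabilizer of a line in $W(E_7)$ is $W(E_6)$, so $W$ has index $2$
in $G$. The two lines span a lattice of discriminant $-3$, and thus form a basis
of $P^W$. Since $G/W$ interchanges them, $H^1(G/W,P^W)=0$. The
inflation--restriction sequence gives $H^1(G,P)=0$.
\end{proof}

\section{Proof of Theorem~\ref{components}}\label{proof1}

By Lemmas~\ref{smooth} and~\ref{monodromy}, the stratum $\MM_e$ is nonempty
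exactly when (A), (B) or (C) holds. Each of these conditions implies
$\sum e_i\geqslant 1$, that is, $h\geqslant d$. This is clear for $d=1$. Under
(A) the $e_i$ are either all integers or all at least $1/d$. Under (B) or (C)
with $d\geqslant 2$ the sum is at least $e_2+\alpha$, which is a positive
integer. Conversely, for $h\geqslant d$ the balanced type satisfies (A), except
for $(d,h)=(3,5)$, when it satisfies~(B).

For given $h$ there are finitely many nonempty strata. By Lemma~\ref{chart},
every irreducible component is the closure of a stratum with
$\delta(e)\geqslant 0$. Put
$$g(n)=h^1(\OO(-n))=\max(n-1,0).$$
Then $h^1(\End E)=\sum_{i<j}g(e_i-e_j)$, and a monomial of weight $-n$
contributes $g(n)$ to $h^1(V)$.

\subsection{Cases (A) and (B)}
Under (A) we have $h^1(V)=0$. Under (B) a monomial of negative weight involves
neither $x_1$ nor $x_2$. So $h^1(V)=g(4\alpha)\leqslant g(e_2-e_3)$ for $d=2$,
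and
\begin{align*}
h^1(V)&=g(3\alpha)+g(2\alpha-e_3)+g(\alpha-2e_3)\\
&\leqslant g(e_2-e_4)+g(e_2-e_3)+g(e_3-e_4)
\end{align*}
for $d=3$. In all these cases $\delta(e)\leqslant-g(e_1-e_r)$. Hence only the
balanced type can give a component. It does give one, since its stratum is open,
and then $\delta(e)=0$.

\subsection{Case (C), $d=1$}
Under (C), for any $d$, the monomials divisible by $x_1$ have nonnegative
weights. The monomial $x_jx_r^{k-1}$, $j\geqslant 2$, has weight $e_j-e_1$, so
its contribution to $\delta(e)$ cancels that of $g(e_1-e_j)$.

For $d=1$ only the monomial $x_2^4$ of $R$ is left. We get $h=4\alpha$ and
$\delta(e)=h-1$ (case~\ref{c1}).

\subsection{Case (C), $d=2$}
Here $e=(3\alpha,\beta,-\alpha)$ with $0<\beta<3\alpha$. Put $m=2\beta$. Then
$h=4\alpha+m$, and $h+m=4(\alpha+\beta)$ is divisible by $4$. After the
cancellation,
$$\delta(e)=g(2\alpha-2\beta)+g(\alpha-3\beta)-g(\alpha+\beta).$$
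Note that $\alpha-3\beta=(h-7m)/4$. There are three possibilities.

If $\alpha>3\beta$, then $\delta(e)=2(\alpha-3\beta)-1>0$ (case~\ref{c2a}).

If $\beta<\alpha\leqslant 3\beta$, then $\delta(e)=\alpha-3\beta$. This is
nonnegative only for $h=7m$ (case~\ref{c2b}).

If $\alpha\leqslant\beta$, then $\delta(e)=1-\alpha-\beta$. This is nonnegative
only for $\alpha=\beta=1/2$ (case~\ref{c2c}).

\subsection{Case (C), $d=3$}
Here $e=(2\alpha,\beta,\gamma,-\alpha)$ with $0<\beta<2\alpha$ and
$0\leqslant\gamma\leqslant\beta$. Put $m=3(\beta+\gamma)$. Since $\beta$,
$\gamma$ and $-\alpha$ are congruent modulo $\ZZ$, we have $m\geqslant 2$ and
$3\mid h+m$. Also $h=3\alpha+m$, and
\begin{multline*}
\delta(e)=g(\alpha-2\beta)+g(\alpha-\beta-\gamma)+g(\alpha-2\gamma)\\
-g(\alpha+\beta)-g(\beta-\gamma)-g(\alpha+\gamma).
\end{multline*}

\subsubsection{Case $\alpha\leqslant 2\beta$}
The first term vanishes, $\alpha-\beta-\gamma\leqslant\beta-\gamma$, and
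$\alpha-2\gamma\leqslant\alpha+\gamma$. So
$\delta(e)\leqslant-g(\alpha+\beta)$. If $\delta(e)\geqslant 0$, then
$\alpha+\beta=1$, which forces $\alpha=2/3$ and $\beta=\gamma=1/3$. For these
values $\delta(e)=0$ (case~\ref{c3b}).

\subsubsection{Case $\alpha>2\beta$}
Every monomial of $F$ that contains $x_4$ also contains $x_1$, and the
coefficient of $x_1x_4^2$ is a nonzero constant. Completing the square, we get
\begin{equation}\label{eckardt}
F=x_1x_4^2+Q(x_1,x_2,x_3).
\end{equation}
All monomials in $x_1,x_2,x_3$ have nonnegative weights. Hence $Q$ extends over
any small deformation of the summand of $E$ corresponding to $x_2,x_3$. If
$\beta-\gamma\geqslant 2$, this summand deforms to a balanced one, so $\MM_e$
lies in the closure of another stratum and gives no component.

If $\beta-\gamma\leqslant 1$, then
$$\delta(e)=\alpha-4(\beta+\gamma)-1=(h-5m)/3-1.$$
This is nonnegative exactly when $5m<h$ (case~\ref{c3a}). Conversely, for $h$
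and $m$ as in case~\ref{c3a} the type of $\mathcal S_m$ satisfies (C), and
$\alpha>4m/3\geqslant m/3+1\geqslant 2\beta$.

\subsection{End of the proof}
We have shown that every component is in the list, and all the listed strata
are nonempty. If a listed $\mathcal S_m$ were not a component, it would lie in a
listed component with larger $\delta$ and no larger $\alpha$. This is
impossible: $\delta=0$ for $\mathcal P$, and for fixed $d$ and $h$ the value of
$\delta$ for the listed $\mathcal S_m$ increases with $\alpha$.
Theorem~\ref{components} is proved.

\section{Proof of Theorem~\ref{connected}}\label{proof2}

In this section $e$ is the type that defines $\mathcal S_m$. The coefficient of
$x_1x_r^{k-1}$ in $F$ is a nonzero constant, and we normalize it to be $1$.

\subsection{Cases~\ref{c1}, \ref{c2c} and~\ref{c3b}}
Here $T=H^1(\OO(e_r-e_1))$, and the coefficient of $x_r^k$ in $\mu_\Phi(\tau)$
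is $\tau_{1r}$. Thus $\mu_\Phi$ is injective, and $\MM_e$ is open by
Lemma~\ref{chart}. Conditions (B) and (C) show that $\MM_e$ is the only nonempty
stratum of this height with $\alpha>0$. So it is also closed.

\subsection{Case~\ref{c2a}}\label{rigid}
Now $\alpha>3\beta$. For $1\leqslant j\leqslant 4$ the monomial
$x_2^{4-j}x_3^j$ has negative weight $-n_j$, where
$$n_1=\alpha-3\beta,\quad n_2=2\alpha-2\beta,\quad n_3=3\alpha-\beta,\quad
n_4=4\alpha.$$
So every $X$ in $\MM_e$ has $F=x_1Q+p\,x_2^4$, where $p$ is a binary form of
degree $4\beta$. The form $p$ has only simple roots, since over a multiple root
the points with $w=x_1=Q=0$ would be singular on $X$. Choose $t$ so that $p(t)$
has degree exactly $4\beta$.

\begin{lemma}\label{open}
In case~\ref{c2a} the stratum $\MM_e$ is an open subset of $\MM$.
\end{lemma}

\begin{proof}
Take a $\CC[[s]]$-point $(\tau,F_s)$ of $Z$ that reduces to $(0,F)$. We have to
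show that $\tau=0$. Put $\xi=\tau_{12}$, $\eta=\tau_{13}$, $\zeta=\tau_{23}$.
The exponents of $t$ in $\xi$, $\eta$, $\zeta$ lie in the open intervals
$(-n_3,0)$, $(-n_4,0)$, $(-\alpha-\beta,0)$ respectively. Write
\begin{align*}
F_s(0,x_2,x_3)&=\sum_{j=0}^4 c_j\,x_2^{4-j}x_3^j,\\
F_s(\xi x_2+\eta x_3,\ x_2+\zeta x_3,\ x_3)&=\sum_{j=0}^4 c'_j\,x_2^{4-j}x_3^j.
\end{align*}
The $c_j$ are polynomials in $t$, and $\deg_t c'_j\leqslant-n_j$ for
$j\geqslant 1$. Modulo $s$ we have $c_0=p$ and $c_1=\ldots=c_4=0$.

Let $\nu$ be the minimum of the $s$-adic orders of $\zeta$ and $c_1$, and let
$\lambda$ be the minimum of the orders of $\xi$, $\eta$, $c_3$, $c_4$. Both are
positive, possibly infinite. We have
\begin{equation}\label{first}
c'_1\equiv c_1+4c_0\zeta,\qquad
c'_2\equiv c_2+3c_1\zeta+6c_0\zeta^2\pmod{s^\lambda}.
\end{equation}
Since $c_2$ and $c'_2$ involve disjoint sets of powers of $t$, the order of
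$c_2$ is at least $\min(2\nu,\lambda)$.

Suppose that $\lambda<3\nu$. Then $c_3\zeta$, $c_2\zeta$, $c_1\zeta^2$ and
$\zeta^3$ are divisible by $s^{\lambda+1}$. Therefore
$$c'_4\equiv c_4+\eta,\qquad c'_3\equiv c_3+\xi+b\eta\pmod{s^{\lambda+1}},$$
where $b$ is the coefficient of $x_1x_2x_3^2$ in $F$. The three terms of the
first congruence involve disjoint sets of powers of $t$, so
$c_4\equiv\eta\equiv 0$. In the same way the second one then gives
$c_3\equiv\xi\equiv 0$. This contradicts the choice of $\lambda$. Hence
$\lambda\geqslant 3\nu$, and it remains to prove that $\nu=\infty$.

Suppose that $\nu$ is finite. Let $c$ and $u$ be the coefficients of $s^\nu$ in
$c_1$ and $\zeta$; they are not both zero. By the first congruence
of~\eqref{first},
$$q=c+4pu\quad\text{satisfies}\quad\deg q\leqslant-n_1.$$
In particular $\deg c<\deg p$. Taking the coefficient of $s^{2\nu}$ in the
second congruence, we see that
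$$3cu+6pu^2=\frac38\cdot\frac{q^2-c^2}{p}$$
contains no power $t^j$ with $-n_2<j<0$. On the other hand,
$$\deg(q^2/p)\leqslant-2n_1-4\beta=-n_2.$$
So the expansion of $c^2/p$ at infinity contains no such power either.

Let $v$ be the remainder of $c^2$ modulo $p$. We have just shown that
$\deg(v/p)\leqslant-n_2$. But $n_2>4\beta=\deg p$, so $v=0$. As $p$ has simple
roots, it divides $c$, and hence $c=0$. Then $4pu=q$ gives
$\deg u\leqslant-n_1-4\beta=-\alpha-\beta$, so $u=0$. This is a contradiction.
\end{proof}

Let a point of the closure of $\MM_e$ have type $e'$. Then
$\alpha'\geqslant\alpha>3h/14$. This rules out (A), and also (B), which requires
$h\geqslant 10\alpha'$. So $e'$ satisfies (C) with $m'\leqslant m$, and it also
belongs to case~\ref{c2a}. By Lemma~\ref{open} its stratum is open, whence
$e'=e$. Thus $\MM_e$ is open and closed.

Finally, $\mu_\Phi(0,0,\zeta)$ is the class of $4p\zeta$ in $H^1(\OO(-n_1))$.
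Since $g(\alpha+\beta)-g(n_1)=4\beta>0$, the map $\mu_\Phi$ is never injective.
So the tangent space to $Z$ is everywhere larger than that to the nonsingular
scheme $Z_{\mathrm{red}}=\{\tau=0\}$. Hence $\MM$ is nonreduced at every point
of $\mathcal S_m$.

\subsection{Case~\ref{c2b}}
Now $\alpha=3\beta$, and $F=x_1Q+p\,x_2^4+\kappa\,x_2^3x_3$ with $\kappa\in\CC$.
We keep the notation $\xi,\eta,\zeta$. The coefficients of $x_3^4$, $x_2x_3^3$
and $x_2^2x_3^2$ in $\mu_\Phi(\tau)$ depend on $\eta,\xi,\zeta$ in a triangular
way, with diagonal terms $\eta$, $\xi$ and $3\kappa\zeta$. So $\mu_\Phi$ is
injective if $\kappa\neq 0$. If $\kappa=0$, its kernel contains the nonzero
space $H^1(\OO(-2m))$ of all~$\zeta$.

Let $X$ be given by $F=x_1x_3^3+p\,x_2^4+q\,x_1^4$, where $pq$ has simple roots.
It is nonsingular, and it has $\kappa=0$. Suppose that $\mathcal S_m$ is the
only component through $X$. Then near $X$ we have $Z=\{\tau=0\}$ as a set.
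Since $\delta(e)=0$, Lemma~\ref{chart} shows that $Z$ is a complete intersection
there. It is reduced where $\kappa\neq 0$, so it is reduced, and hence
nonsingular at $X$. This contradicts $\ker\mu_\Phi\neq 0$.

Thus a second component passes through $X$. By Theorem~\ref{components} and
subsection~\ref{rigid}, it can only be $\mathcal P$.

\subsection{Case~\ref{c3a}}
Let $X$ be given by
$$F=F'+q\,x_3^3,\qquad F'=x_1x_4^2+p\,x_2^3+u\,x_1^3,$$
where $pqu$ has simple roots. It is nonsingular. Let $E'$ be the summand of $E$
corresponding to $x_1,x_2,x_4$, and put $V'=\Sym^3E'\otimes\OO(h)$. Consider the
subscheme $Z'\subset Z$ obtained by deforming only the pair $(E',F')$. It has
the description of Lemma~\ref{chart}(ii), with $E'$, $V'$, $F'$ in place of
$E$, $V$, $\Phi$.

The monomials of negative weight in $V'$ are $x_4^3$, $x_2x_4^2$ and $x_2^2x_4$.
Their coefficients in $\mu_{F'}(\tau)$ are $\tau_{14}$, $\tau_{12}$ and
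$3p\,\tau_{24}$. Multiplication by $p$ is surjective on $H^1$, so $\mu_{F'}$ is
surjective. Its kernel has dimension
$$g(\alpha+\beta)-g(\alpha-2\beta)=3\beta>0.$$
Hence $Z'$ is nonsingular at $X$, and its germ is not contained in $\{\tau=0\}$.

It follows that $X$ lies on a component other than $\mathcal S_m$. By
semicontinuity of $\alpha$, this is $\mathcal P$ or some $\mathcal S_{m'}$ with
$m'>m$. Descending induction on $m$ connects $\mathcal S_m$ to $\mathcal P$.
Theorem~\ref{connected} is proved.

\section{Applications}\label{applications}

Theorem~\ref{components} gives the following irreducibility statement.

\begin{corollary}\label{squarefree}
Let $d=3$ and $h\neq 4$. If every singular fiber of $X$ has just one singular
point, and this point is an ordinary double point, then $\mathcal P$ is the only
component of $\MM$ that contains $X$.
\end{corollary}

\begin{proof}
The condition on the fibers is open, so it is enough to show that it fails for
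the equation~\eqref{eckardt}. The discriminant of the binary cubic
$Q(0,x_2,x_3)$ is a form of degree $2m>0$ on $\PP^1$. Over a zero of this form we
may assume that $x_2^2$ divides $Q(0,x_2,x_3)$. On the line $x_1=x_2=0$ all
derivatives $\partial F/\partial x_i$ then vanish, except for the quadric
$\partial F/\partial x_1$. So the singular scheme of this fiber has length at
least~$2$.
\end{proof}

\begin{lemma}\label{diffeo}
Del Pezzo fibrations of the same degree $d\leqslant 3$ and the same height are
diffeomorphic.
\end{lemma}

\begin{proof}
By Theorems~\ref{components} and~\ref{connected}, every deformation class
contains a threefold to which the second assertion of Lemma~\ref{monodromy}
applies. Since $X$ is simply connected, all its cohomology is therefore torsion
free. By the theorem of Wall and Jupp~\cite{Wall},~\cite{Jupp}, a closed simply
connected oriented smooth $6$-manifold with torsion free cohomology is
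determined up to diffeomorphism by $b_3$, the cubic form on $H^2$, and the
classes $w_2$ and $p_1$.

We have $H^2(X,\ZZ)=\ZZ K_X\oplus\ZZ L$, and
\begin{gather*}
K_X^3=2h-6d,\qquad K_X^2L=d,\qquad L^2=0,\\
K_Xc_2=-24,\qquad Lc_2=12-d.
\end{gather*}
Moreover, $w_2=K_X\bmod 2$ and $p_1=K_X^2-2c_2$, while $b_3$ is determined
by~\eqref{euler}. All these data depend only on $d$ and $h$.
\end{proof}

Theorem~\ref{main} now follows from Theorems~\ref{components}
and~\ref{connected} and Lemma~\ref{diffeo}. To conclude, we check that for
large $h$ the deformation classes cannot be joined through other projective
threefolds.

\begin{lemma}\label{projective}
Let $\mathcal X\to C$ be a smooth projective morphism onto a connected
nonsingular curve. Suppose that one fiber $X$ is a Del Pezzo fibration of degree
$d$ and height $h\geqslant 3d$. Then all fibers are Del Pezzo fibrations from
the deformation class of $X$.
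\end{lemma}

\begin{proof}
Let $H$ be a relatively ample divisor. On $X$ we have $K+aH\equiv bL$ for some
rational $a>0$ and $b$. Since $K_X^3\geqslant 0$, the divisor $-K_X$ is not
ample, so $b>0$. Thus $a$ is the nef value of $H$ on $X$, that is, the least
number for which $K+aH$ is nef. By Wi\'sniewski's theorem~\cite{Wisniewski}, a
positive nef value is constant in a smooth polarized family.

So on every fiber $K+aH$ is nef and numerically nontrivial, and its square is
zero. By the base point free theorem it defines a morphism onto a curve with
$-K$ relatively ample. As $b_1=0$ and $b_2=2$, this is a Del Pezzo fibration
over $\PP^1$. These morphisms fit into a family locally over $C$, because
$H^1(\OO)$, $H^2(\OO)$ and $H^1(\OO(L))$ vanish on every fiber. Since the group
$\operatorname{Aut}\PP^1$ is connected, the deformation class is well defined
and locally constant on $C$.
\end{proof}

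\begin{corollary}\label{many}
For every $n$ there are $n$ diffeomorphic nonsingular projective rationally
connected threefolds with $b_2=2$, no two of which are joined by a chain of
smooth projective families over connected curves.
\end{corollary}

\begin{proof}
For $d=2$ and $h=28n$ Theorem~\ref{main} gives exactly $n$ deformation classes.
Apply Lemma~\ref{projective}.
\end{proof}

\end{document}
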